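\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\newtheorem{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}

\title{Sphere theorems with $n-2$ pinched eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
The sphere theorem of Petersen and Aubry, and Aino's extension of it to $\Ric\geq -Kg$, require $n$ pinched eigenvalues. We show that $n-2$ suffice when the scalar curvature is bounded above, with no assumption on the volume, and that $n-2$ is optimal in Aino's setting. In particular, every Einstein manifold with $\Ric=(n-1)g$ other than the round sphere satisfies $\lambda_{n-2}\geq n+\delta(n)$. These results follow from a theorem that needs only a lower Ricci bound: if $n-2$ eigenvalues are pinched and the volume is small, then the scalar curvature somewhere exceeds $\Vol^{-\gamma}$, for any given $\gamma<1$. This fails for $\gamma>1$.
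\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The purpose of this article is to determine how many pinched eigenvalues are needed to recognize the standard sphere when the scalar curvature is bounded above.

Let $\lambda_k(g)$ be the $k$-th positive eigenvalue of the Laplacian of a closed $n$-dimensional Riemannian manifold $(M,g)$. By the Lichnerowicz--Obata theorem \cite{Ob}, the bound $\Ric\geq(n-1)g$ gives $\lambda_1(g)\geq n$, with equality only for the unit sphere $S^n$. Almost equality does not force $M$ to be near $S^n$, or even to be a topological sphere \cite{An2}. More eigenvalues are needed.

\begin{Thm}[\cite{Pe}, \cite{Au}]\label{PA}
For every $n\geq2$ and $\epsilon>0$ there is $\delta>0$ such that $\Ric\geq(n-1)g$ and $\lambda_n(g)\leq n+\delta$ imply $d_{GH}(M,S^n)\leq\epsilon$.
\end{Thm}

Petersen used $n+1$ eigenvalues. Aubry lowered the number to $n$ and showed that $n-1$ are too few. See \cite{Be} for the metric meaning of a smaller number of pinched eigenvalues.

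Aino \cite{Ai} removed the positivity of the Ricci curvature. Equip the bundle $E=TM\oplus\R e$ with the product metric and the connection
\[
\nabla^E_Y(X+fe)=\nabla_YX+fY+(Yf-g(X,Y))e.
\]
Its parallel sections correspond to the solutions of the Obata equation $\nabla^2f+fg=0$. Let $0\leq\lambda_1(\bar\Delta^E)\leq\lambda_2(\bar\Delta^E)\leq\cdots$ be the eigenvalues of $\bar\Delta^E=(\nabla^E)^*\nabla^E$.

\begin{Thm}[\cite{Ai}]\label{Aino}
For every $n\geq2$ and $\epsilon,K,D>0$ there is $\delta>0$ such that $\Ric\geq-Kg$, $\diam(M)\leq D$ and $\lambda_n(\bar\Delta^E)\leq\delta$ imply $d_{GH}(M,S^n)\leq\epsilon$.
\end{Thm}

Our first result is that any upper bound on the scalar curvature saves two more eigenvalues.

\begin{Main}\label{M1}
For every $n\geq3$ and $\epsilon,K,D>0$ there is $\delta(n,K,D,\epsilon)>0$ with the following property. If a closed $n$-dimensional Riemannian manifold $(M,g)$ satisfies
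\[
\Ric\geq-Kg,\quad \Scal\leq K,\quad \diam(M)\leq D,\quad \lambda_{n-2}(\bar\Delta^E)\leq\delta,
\]
then $d_{GH}(M,S^n)\leq\epsilon$ and $M$ is diffeomorphic to $S^n$.
\end{Main}

\begin{Rem}
The number $n-2$ is optimal. With $n-3$ in its place, both conclusions fail on $S^2\times S^{n-2}$, and the volume can be arbitrarily small (Example \ref{ex1}).
\end{Rem}

For positive Ricci curvature this gives the following.

\begin{Main}\label{M2}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\geq3$.
\begin{itemize}
\item[(i)] For all $\epsilon,K>0$ there is $\delta(n,K,\epsilon)>0$ such that, if $\Ric\geq(n-1)g$, $\Scal\leq K$ and $\lambda_{n-2}(g)\leq n+\delta$, then $d_{GH}(M,S^n)\leq\epsilon$ and $M$ is diffeomorphic to $S^n$.
\item[(ii)] There is $\delta(n)>0$ such that, if $\Ric=(n-1)g$ and $\lambda_{n-2}(g)\leq n+\delta(n)$, then $(M,g)$ is isometric to $S^n$.
\end{itemize}
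\end{Main}

For instance, the second eigenvalue of the non-round Einstein four-manifolds with $\Ric=3g$ stays a definite distance above $4$, whatever their volume and topology. The corresponding gap for $\lambda_n$ follows from Theorem \ref{PA} and the isolation of the round metric among Einstein metrics; see \cite{HM}.

Under a lower volume bound, these statements follow from the suspension theorem of \cite[Appendix A]{Ai} and the codimension four theorem of Cheeger and Naber \cite{CN}. The difficulty is to exclude collapse, which does occur with $n-2$ pinched eigenvalues when there is no upper curvature bound. Our third result says how much curvature such a collapse creates. It assumes no upper bound at all.

\begin{Main}\label{M3}
For every $n\geq3$, $K,D>0$ and $0<\gamma<1$ there is $\delta(n,K,D,\gamma)>0$ with the following property. If a closed $n$-dimensional Riemannian manifold $(M,g)$ satisfies $\Ric\geq-Kg$, $\diam(M)\leq D$, $\lambda_{n-2}(\bar\Delta^E)\leq\delta$ and $\Vol(M)\leq\delta$, then
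\[
\max_M\Scal\geq\Vol(M)^{-\gamma}.
\]
\end{Main}

\begin{Rem}
The statement is false for $\gamma>1$ (Example \ref{ex2}). We do not obtain the endpoint bound $\max\Scal\geq c/\Vol(M)$; see Conjecture \ref{conj}.
\end{Rem}

All three theorems rest on the following local statement.

\begin{Prop}\label{key}
Let $n\geq3$, and let $(M_i,g_i,p_i)$ be complete $n$-dimensional manifolds with $\Ric\geq-\kappa_ig_i$, where $0\leq\kappa_i\to0$. Put $V_i=\Vol B_1(p_i)$. Suppose that $(M_i,p_i,\Vol/V_i)$ converges in the pointed measured Gromov--Hausdorff sense to a product $(\R^{n-3}\times Y,p,m)$ with
\[
m(B_r(p))=r^n\quad\text{for all }r>0.
\]
If $V_i\to0$, then $V_i^{\gamma}\sup_{B_{10}(p_i)}\Scal\to\infty$ for every $\gamma\in(0,1)$.
\end{Prop}

Here is the idea of the proof. The limit resembles $\R^{n-3}\times\R^3$, and there is a harmonic map $v$ to $\R^{n-2}$ whose level surfaces imitate the round $2$-spheres in the factor $\R^3$. The Gauss equation shows that their average total curvature is at least $cV_i$. If the scalar curvature is not too large, the level surfaces look locally like thin flat cylinders, so that their total curvature ought to be zero. Since $V_i$ is tiny, however, we cannot simply discard a small set of exceptional level surfaces: a proportion $V_i$ of spheres would account for the whole discrepancy. We therefore cut the exceptional balls out of $M_i$ itself, at a cost $o(V_i)$, and use a Gauss--Bonnet inequality for thin surfaces that involves only the Hessian of the cutoff function.

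Several ingredients come from earlier work. The Gauss--Bonnet theorem was applied to level surfaces of harmonic maps to $\R^{n-2}$ by Cheeger, Colding and Tian \cite{CCT}; see also Stern \cite{St} in dimension three. Our covering argument follows the proof of the slicing theorem in \cite{CN}, and uses the transformation theorem of that paper. The idea of treating the horizontal curvature through the polar decomposition of $dv$ (Lemma \ref{horiz}) is taken from \cite{X1}, which concerns scalar curvature integrals on non-collapsed manifolds; related computations appear in \cite{X2}. For regularity theorems on collapsed manifolds under hypotheses of a different kind, see \cite{CT} and \cite{NZ}.

The paper is organized as follows.

In section 2, we fix notation and state the results that we quote.

In section 3, we estimate the curvature of the level surfaces of a harmonic map, and prove a lemma on thin surfaces.

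In section 4, we prove Proposition \ref{key}. The main work is done there.

In section 5, we deduce the main theorems, and give applications to constant scalar curvature metrics and to $\epsilon$-regularity.

In section 6, we give examples and a conjecture.

\section{Preliminaries}
\subsection{Notation}
Manifolds, other than level surfaces, are connected. We put $\Delta=\tr\nabla^2$, which is opposite to the sign in \cite{Ai}. The volume of the Euclidean unit ball is $\omega_n$. On a closed manifold, $\|\cdot\|_q$ is the $L^q$-norm for the normalized volume. We identify a function with the measure that has it as density. The letters $C$ and $c$ denote positive constants which, when we deal with a sequence, do not depend on its index. Throughout,
\[
k:=n-2.
\]

Since $|\nabla^E(\nabla f+fe)|=|\nabla^2f+fg|$, the min-max principle gives the following.
\begin{equation}\label{minmax}
\begin{gathered}
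\text{If $\|\nabla^2f+fg\|_2^2\leq\delta\|f\|_2^2$ on an $l$-dimensional space of functions,}\\
\text{then $\lambda_l(\bar\Delta^E)\leq\delta$.}
\end{gathered}
\end{equation}

For a smooth map $v=(v^1,\dots,v^k)$ to $\R^k$ we put
\[
\alpha_l:=dv^1\wedge\cdots\wedge dv^l,\qquad J_l:=|\alpha_l|,\qquad J:=J_k,
\]
and $\hat\alpha_l:=\alpha_l/J_l$ where $J_l>0$.

\begin{Def}
A harmonic map $u\colon B_r(z)\to\R^l$ is an \emph{$\epsilon$-splitting map} if the operator norm of $du$ is at most $1+\epsilon$ and, for all $a,b$,
\[
\fint_{B_r(z)}|\langle\nabla u^a,\nabla u^b\rangle-\delta_{ab}|^2<\epsilon^2,\qquad r^2\fint_{B_r(z)}|\nabla^2u^a|^2<\epsilon^2.
\]
\end{Def}

When the Ricci curvature is almost non-negative, the pointwise condition follows from the integral ones on a ball twice as large. Indeed, for a unit linear combination $w$ of the components, $(|\nabla w|^2-1)_+$ is almost subharmonic, and the mean value inequality applies.

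\subsection{Known results}
We use freely the Bishop--Gromov, Poincar\'e, mean value and Cheng--Yau inequalities. We also use the following facts from \cite{CC1}, \cite{CC2}, which need no volume bound.
\begin{itemize}
\item If $\Ric\geq-r^{-2}g$, there is a smooth $\xi\colon M\to[0,1]$, equal to $1$ on $B_r(z)$ and supported in $B_{2r}(z)$, with $r|\nabla\xi|+r^2|\Delta\xi|\leq C(n)$. We call it a \emph{good cutoff}. By the Bochner formula, $r^4\fint_{B_{2r}(z)}|\nabla^2\xi|^2\leq C(n)$.
\item Let $(M_i,p_i)$ converge, with $\Ric\geq-o(1)$. The limit splits off $\R^l$ if and only if there are $o(1)$-splitting maps $B_R(p_i)\to\R^l$ for every $R$. In that case the limit measure is the product of the Lebesgue measure and a measure on the other factor. Maps that vanish at $p_i$ and are $o(1)$-splitting on every fixed ball subconverge to the projection onto such a factor $\R^l$.
\end{itemize}

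The first of the next two theorems assumes a volume bound. The second does not.

\begin{Thm}[{\cite[Theorem 1.4]{CN}}, \cite{An1}, \cite{CC2}]\label{codim4}
Let $(M_i^n,p_i)\to(X,p)$, with $\Vol B_1(p_i)\geq c$ and with $|\Ric|$ uniformly bounded on each fixed ball. Then the singular set of $X$ has Hausdorff dimension at most $n-4$ (it is empty if $n=3$). On its complement the convergence is $C^{1,\alpha}$. If $|\Ric|\to0$ on each fixed ball, the complement is smooth and Ricci-flat.
\end{Thm}

The singular set is invariant under isometries. Hence it is empty if $X$ splits off $\R^{n-3}$.

\begin{Thm}[{\cite[Theorem 1.32]{CN}}]\label{transf}
For every $\epsilon>0$ there is $\delta(n,\epsilon)>0$ with the following property. Let $\Ric\geq-\delta r^{-2}g$, let $v\colon B_{2r}(z)\to\R^k$ be a $\delta$-splitting map, and let $0<s_0<r/2$. Suppose that the measures $\Delta J_l$ satisfy
\[
s^2\,|\Delta J_l|(B_s(z))\leq\delta\int_{B_s(z)}J_l\qquad(s_0<s<r/2,\ 1\leq l\leq k).
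\]
Then for each $s\in[s_0,r/2]$ there is $T\in GL(k)$ such that $Tv$ is an $\epsilon$-splitting map on $B_s(z)$.
\end{Thm}

Finally, we collect what we need from \cite[Lemma 2.8, Propositions 2.15, 4.4 and A.5, Corollary A.14]{Ai}.

\begin{Thm}[\cite{Ai}]\label{cosine}
Let $M_i^n$ be closed, with $\Ric\geq-Kg_i$, $\diam(M_i)\leq D$ and $\lambda_l(\bar\Delta^E)\to0$. For large $i$ there are $l$-dimensional spaces $\mathcal V_i\subset C^\infty(M_i)$ with the following property. To each $f\in\mathcal V_i$ with $\|f\|_2^2=1/(n+1)$ corresponds a point $p_f$ such that, uniformly in $f$, we have $\|\nabla f\|_\infty\leq C$ and
\[
\|\nabla^2f+fg\|_2+\|f-\cos d(p_f,\cdot)\|_\infty+\|\nabla f-\nabla\cos d(p_f,\cdot)\|_2\to0.
\]
For any choice of such functions $f_i\in\mathcal V_i$, every limit of $(M_i,p_{f_i})$ is a spherical suspension with the base point as a pole.
\end{Thm}

\section{Curvature of level surfaces}
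In this section, we prepare the two opposite estimates for the total curvature of level surfaces. In subsections 3.1 and 3.2, $v$ is a harmonic map from an open subset of $M$ to $\R^k$ with $|\nabla v|\leq L$, and $C=C(n,L)$.

On $\{J>0\}$ the level sets of $v$ are surfaces. We call their tangent planes vertical and their normal spaces horizontal. Let $K_F$ be their Gauss curvature and $\II$ their second fundamental form. In a vertical orthonormal basis, put
\[
\Pi:=\langle\II_{11},\II_{22}\rangle-|\II_{12}|^2,\qquad\text{so that }|\Pi|\leq|\II|^2.
\]
In a horizontal orthonormal basis, put $K_H:=\sum_{a<b}\sec(e_a,e_b)$. Let $\Ric_l$ be the trace of $\Ric$ on the span of $\nabla v^1,\dots,\nabla v^l$. The ambient curvature of the vertical plane is $\frac12\Scal-\Ric_k+K_H$, so the Gauss equation reads
\begin{equation}\label{gauss}
K_F=\tfrac12\Scal-\Ric_k+K_H+\Pi.
\end{equation}
Quantities defined only on $\{J_l>0\}$ are extended by zero.

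\subsection{The Jacobian}
The terms $\Ric_k$ and $\Pi$ are controlled by the Laplacian of $J$. The next lemma is standard; compare \cite[Theorem 1.26]{CN}.

\begin{Lem}\label{jac}
The distribution $\Delta J_l$ is a measure, and
\[
\Delta J_l\geq J_l|\nabla\hat\alpha_l|^2+J_l\Ric_l+T_l,\qquad|T_l|\leq C|\nabla^2v|^2,
\]
with equality on $\{J_l>0\}$. On that set, $T_l$ is a universal continuous function of $(\nabla v,\nabla^2v)$. Moreover, $|\II|\leq|\nabla\hat\alpha_k|$.
\end{Lem}
\begin{proof}
On $\{J_l>0\}$ we have $\Delta J_l=J_l|\nabla\hat\alpha_l|^2+\langle\tr\nabla^2\alpha_l,\hat\alpha_l\rangle$. Expand $\tr\nabla^2\alpha_l$ by the product rule and use $\tr\nabla^2dv^a=\Ric(\nabla v^a,\cdot)$. The Ricci terms give $J_l\Ric_l$, and we let $T_l$ be the sum of the cross terms.

Now approximate the identity of $[0,\infty)$ by smooth convex functions $\beta$ that vanish near $0$, with $\beta'\uparrow1$ on $(0,\infty)$. Passing to the limit in $\Delta\beta(J_l)\geq\beta'(J_l)\Delta J_l$ gives the distributional inequality. In particular, $\Delta J_l$ is a measure.

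For the last assertion, note that $|\nabla\hat\alpha_k|^2$ is the sum of the squared norms of the vertical parts of the $\nabla e_a$, for a horizontal orthonormal frame $e_a$.
\end{proof}

\subsection{The horizontal curvature}
We show that $JK_H$ is a divergence, up to a term quadratic in the Hessian. It is essential that the constants do not deteriorate where $dv$ degenerates.

\begin{Lem}\label{horiz}
There are a vector field $Z$ and a function $Q$, which on $\{J>0\}$ are universal continuous functions of $(\nabla v,\nabla^2v)$, such that
\[
|Z|^2\leq CJ|\nabla^2v|^2,\qquad|Q|\leq C|\nabla^2v|^2,
\]
and, for every compactly supported smooth function $\zeta$,
\begin{equation}\label{KH}
\int\zeta JK_H=\int\big(\zeta Q-\langle\nabla\zeta,Z\rangle\big).
\end{equation}
Both $Z$ and $Q$ vanish for the map $\bar v(x,y):=(x,-1/|y|)$ on $\R^{n-3}\times(\R^3\setminus\{0\})$.
\end{Lem}
\begin{proof}
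If $k=1$, take $Z=0$ and $Q=0$. Let $k\geq2$. On $\{J>0\}$, let $S$ be the positive square root of the matrix $(\langle\nabla v^a,\nabla v^b\rangle)$. The equations $\nabla v^a=\sum_bS_{ab}e_b$ define a smooth horizontal orthonormal frame. Put
\[
\theta_{ab}(X):=\langle\nabla_Xe_b,e_a\rangle,\qquad Z:=J\sum_{a\neq b}\theta_{ab}(e_b)e_a.
\]
For $a\neq b$, we have
\[
\sec(e_a,e_b)=d\theta_{ab}(e_a,e_b)+\langle\nabla_{e_a}e_b,\nabla_{e_b}e_a\rangle-\langle\nabla_{e_a}e_a,\nabla_{e_b}e_b\rangle.
\]
Summing, we get $JK_H=\Div Z+Q$, where
\begin{equation}\label{Q}
\begin{split}
Q=\sum_{a\neq b}\Big(&-\theta_{ab}(e_b)\Div(Je_a)-\tfrac J2\,\theta_{ab}([e_a,e_b])\\
&+\tfrac J2\langle\nabla_{e_a}e_b,\nabla_{e_b}e_a\rangle-\tfrac J2\langle\nabla_{e_a}e_a,\nabla_{e_b}e_b\rangle\Big).
\end{split}
\end{equation}

Composing $v$ with a constant orthogonal matrix changes neither $Z$ nor $Q$. So we may assume that $S=\mathrm{diag}(\sigma_1,\dots,\sigma_k)$ at a given point. There $J=\prod_a\sigma_a$, and
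\[
\nabla_X\nabla v^a=\sum_bX(S_{ab})e_b+\sigma_a\nabla_Xe_a.
\]
Since $X(S)$ is symmetric, this gives
\[
(\sigma_a+\sigma_b)\theta_{ab}(X)=\nabla^2v^b(X,e_a)-\nabla^2v^a(X,e_b).
\]
Taking also the vertical part and the $e_a$-component of the previous equation, we obtain
\[
|\theta_{ab}|\leq\frac{C|\nabla^2v|}{\sigma_a+\sigma_b},\qquad|\nabla e_a|\leq\frac{C|\nabla^2v|}{\sigma_a},\qquad|\nabla J|\leq CJ|\nabla^2v|\sum_c\frac1{\sigma_c}.
\]
If $a\neq b$, then for every $c$ one of $a,b$ differs from $c$. Hence every term of (\ref{Q}), and also $J|\theta_{ab}|^2$ and $|\nabla J||\theta_{ab}|$, is bounded by
\[
C|\nabla^2v|^2\sum_{c\neq d}\frac J{\sigma_c\sigma_d}\leq C|\nabla^2v|^2.
\]
This proves the bounds for $Z$ and $Q$, and also $|\nabla J||Z|\leq CJ|\nabla^2v|^2$.

Let $\beta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Test $JK_H=\Div Z+Q$ against $\zeta\beta(J/t)$. The term containing $\beta'$ is at most $C\int_{\{t\leq J\leq2t\}}|\zeta||\nabla^2v|^2$, which tends to zero with $t$. This proves (\ref{KH}).

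For $\bar v$, the frame consists of the $\partial/\partial x^a$ and $\nabla|y|$. Thus $\theta_{ab}=0$ and $\nabla_{e_a}e_b=0$, and so $Z=0$ and $Q=0$.
\end{proof}

\subsection{Thin surfaces}
In this subsection, we show that a thin surface contains no sphere, no projective plane, and no disc with almost geodesic boundary.

\begin{Def}
Let $F_i$ be closed Riemannian surfaces. A sequence of subsets $D_i\subset F_i$ is \emph{thin} if the following holds for every subsequence and all points $z_i\in D_i$. There are $s_i>0$ such that a further subsequence of $(F_i,s_i^{-2}g_{F_i},z_i)$ converges, in the pointed $C^1$ topology, to a complete flat surface other than $\R^2$.
\end{Def}

\begin{Lem}\label{thin}
Let $D_i\subset F_i$ be a thin sequence of compact connected subsurfaces with smooth, possibly empty, boundary. If the geodesic curvature satisfies $\int_{\partial D_i}|k_g|\to0$, then $\chi(D_i)=0$ for large $i$.
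\end{Lem}
\begin{proof}
Suppose not. After passing to a subsequence, $\chi(D_i)\neq0$ for all $i$, and the boundaries are either all empty or all non-empty. For $z\in D_i$ we define a set $\mathcal L_i(z)$ of lines in $T_zF_i$.
\begin{itemize}
\item If $\partial D_i=\emptyset$, take the lines tangent to the minimal geodesics of length $\frac12\diam D_i$ issuing from $z$.
\item If $\partial D_i\neq\emptyset$, take the lines tangent to the shortest geodesics from $z$ to $\partial D_i$. For $z\in\partial D_i$, take the normal line.
\end{itemize}
These sets are non-empty, and their union is closed in the projectivized tangent bundle.

We claim that their angular diameter tends to zero, uniformly in $z$. Take $z_i\in D_i$ and two of the above geodesics issuing from $z_i$. Rescale and pass to a subsequence, so that $(F_i,z_i)$ converges to a flat surface $S\neq\R^2$ and the rescaled common length of the two geodesics tends to $d\in[0,\infty]$.

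If $d=\infty$, the geodesics subconverge in $C^1$ to rays. Then $S$ is a cylinder or an open M\"obius band. There every ray is perpendicular to the closed geodesics, so the two limit lines agree.

If $d<\infty$ and $\partial D_i=\emptyset$, then $S$ is compact and $D_i$ is diffeomorphic to $S$. This contradicts $\chi(D_i)\neq0$.

Let $d<\infty$ and $\partial D_i\neq\emptyset$. Parametrize the boundary curves through the two end points by arc length, over the whole of $\R$. Their periods are bounded below, because a short curve of small total curvature cannot close up. So they subconverge in $C^1_{\mathrm{loc}}$ to complete geodesics of $S$, perpendicular to the two limit segments (to the limit directions if $d=0$). Lift this configuration to $\R^2$. If the two limit lines were different, the lifted complete geodesics would cross transversally. Then two arcs of $\partial D_i$ would cross for large $i$, which is impossible. This proves the claim.

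For large $i$, each point of $D_i$ therefore has a neighborhood with a continuous line field that makes an angle less than $\pi/10$ with all the lines of $\mathcal L_i$. Averaging the angles with a partition of unity gives such a line field on all of $D_i$. It is transverse to $\partial D_i$. By the Poincar\'e--Hopf theorem $\chi(D_i)=0$, a contradiction.
\end{proof}

\section{Collapsing volume cones}
The goal of this section is to prove Proposition \ref{key}. We argue by contradiction. After passing to a subsequence, we assume that $V_i\to0$ and that, for some $\gamma\in(0,1)$,
\begin{equation}\label{contra}
\Scal\leq CV_i^{-\gamma}\quad\text{on }B_{10}(p_i).
\end{equation}
We usually drop the index $i$, which is always assumed large. Convergence in $L^q$ and in measure refers to the measure $\Vol/V$.

\subsection{The harmonic map}
We first construct a harmonic map that imitates the map $\bar v$ of Lemma \ref{horiz}.

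Let $x=(x^1,\dots,x^{n-3})$ be $o(1)$-splitting maps on $B_{100}(p_i)$ that vanish at $p_i$ and converge to the projection onto $\R^{n-3}$. On the limit space, $\Delta d_p^2\leq2n$ as measures. Testing with radial functions and using $m(B_r(p))=r^n$ shows that equality holds. Hence, after passing to a subsequence, there are uniformly Lipschitz functions $f$ on $B_{50}(p_i)$ with $\Delta f=2n$ that converge to $d_p^2$ uniformly and in $H^{1,2}$; see \cite[Section 4]{CC1} and \cite[Section 4]{AH}. In particular,
\[
|\nabla f|^2-4f\to0,\qquad\langle\nabla f,\nabla x^a\rangle-2x^a\to0\qquad\text{in }L^2(B_{40}(p_i)).
\]
Integrating the Bochner formula
\[
\Delta(|\nabla f|^2-4f)=2|\nabla^2f-2g|^2+2\Ric(\nabla f,\nabla f)
\]
against a good cutoff, we get $\nabla^2f-2g\to0$ in $L^2(B_{20}(p_i))$.

Put $\rho:=(f-|x|^2)_+^{1/2}$ and
\[
U_j:=\{z\in B_{20}(p_i):|x|<j,\ 1/j<\rho<j+1\}\qquad(j=1,\dots,4).
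\]
Then $U_4\subset B_7(p_i)$. The distance from $U_j$ to $M\setminus U_{j+1}$ is bounded below, because $x$ and $f$ are uniformly Lipschitz. By the chain rule, the Gram matrix of $(\nabla x^1,\dots,\nabla x^{n-3},\nabla\rho)$ tends to the identity in $L^2(U_4)$, and
\begin{equation}\label{hess}
\nabla^2(-\rho^{-1})-\rho^{-3}\Big(g-\sum_adx^a\otimes dx^a-3\,d\rho\otimes d\rho\Big)\to0\quad\text{in }L^2(U_4).
\end{equation}
Taking the trace, we see that $\Delta\rho^{-1}\to0$ in $L^2(U_4)$.

Let $h$ be the harmonic function on $U_4$ with $w:=h+\rho^{-1}\in H^{1,2}_0(U_4)$. The limit space is unbounded, so the Dirichlet Poincar\'e inequality holds on $B_7(p_i)$ with a uniform constant. Thus $w\to0$ in $H^{1,2}$. The mean value and Cheng--Yau inequalities bound $|\nabla h|$ on a neighborhood of $U_3$ of fixed size, and so $w\to0$ uniformly on $U_3$. The Bochner formula with good cutoffs gives $\nabla^2w\to0$ in $L^2(U_3)$. We define
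\[
v:=(x^1,\dots,x^{n-3},h)\colon U_3\to\R^k,\qquad N:=\{z\in U_3:J(z)>1/20\}.
\]

The map $v$ is harmonic, with $|\nabla v|\leq C$. By the above, $|\nabla^2v|^2$ is bounded by a constant plus a function that tends to zero in $L^1$. Moreover, outside a set of volume $o(V)$, the pair $(\nabla v,\nabla^2v)$ is $o(1)$-close, in a suitable orthonormal basis, to $(\nabla\bar v,\nabla^2\bar v)$ at a point with $|y|=\rho$. The Jacobian of $\bar v$ there is $\rho^{-2}>1/16$, so $\Vol(U_3\setminus N)=o(V)$. We have therefore proved the following.

\begin{Lem}\label{model}
Let $\Phi$ be a function on $U_3$ with $|\Phi|\leq C(1+|\nabla^2v|^2)$. Suppose that on $N$ it is a universal continuous $O(n)$-invariant function of $(\nabla v,\nabla^2v)$. Let $\bar\Phi(t)$ be its value for $\bar v$ at the points with $|y|=t$. Then $\Phi-\bar\Phi(\rho)\to0$ in $L^1(U_3)$.
\end{Lem}

We use this to show that the measures $\Delta J_l$ do not concentrate.

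\begin{Lem}\label{nu}
There are measures $\nu\geq0$ on $U_2$ with $\nu(U_2)=o(V)$ such that, on $U_2$,
\[
|\Delta J_l|\leq CJ+\nu\quad(1\leq l\leq k),\qquad J\Ric_k\leq\nu,\qquad 1_{U_2\setminus N}\,J|\II|^2\leq\nu.
\]
In particular, $\int_{U_2}J|\II|^2\leq CV$.
\end{Lem}
\begin{proof}
Put $\Phi_l:=1_NJ_l|\nabla\hat\alpha_l|^2+T_l$ and $\mu_l:=\Delta J_l-\Phi_l+l\kappa J_l$. By Lemma \ref{jac},
\begin{equation}\label{mu}
\mu_l\geq1_{U_3\setminus N}\,J_l|\nabla\hat\alpha_l|^2+J_l(\Ric_l+l\kappa),
\end{equation}
and both terms on the right are non-negative.

Since $J_l\geq cJ\geq c$ on $N$, Lemma \ref{model} applies to $\Phi_l$. The Euclidean metric is flat, so $\bar\Phi_l$ is the Laplacian of the corresponding Jacobian of $\bar v$. Thus $\bar\Phi_l=0$ for $l<k$, and $\bar\Phi_k(t)=2t^{-4}$.

Put $q_l:=1$ for $l<k$ and $q_k:=h^2$. Then $J_l-q_l\to0$ in $L^1(U_3)$. Since $\Delta h^2=2|\nabla h|^2$, we also have $\Delta q_l-\Phi_l\to0$ in $L^1(U_3)$. Let $\xi$ be a sum of boundedly many good cutoffs, supported in $U_3$, with $\xi\geq1$ on $U_2$. Then
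\[
\mu_l(U_2)\leq\int\xi\,d\mu_l=\int(J_l-q_l)\Delta\xi+\int\xi(\Delta q_l-\Phi_l+l\kappa J_l)=o(V).
\]
We set
\[
\nu:=\sum_l\big(\mu_l+|\Phi_l-\bar\Phi_l(\rho)|\big)+C\,1_{U_2\setminus N}.
\]
The three inequalities follow from (\ref{mu}) and $1_N\leq20J$. The last assertion follows because $|\II|\leq C|\nabla^2v|$ on $N$.
\end{proof}

\subsection{The cutoff function}
In this subsection, we cut out the balls on which $v$ may cease to be a splitting map.

Fix a smooth function $\phi_0\geq0$ on $\R^k$, not identically zero, with compact support in $\{(x,t):|x|<1,\ -1<t<-1/2\}$. Put $\phi:=\phi_0\circ v$ and $A:=v^{-1}(\supp\phi_0)$. The set $A$ is a compact subset of $U_1$. Since $Y$ is an unbounded geodesic space and $m$ has full support,
\begin{equation}\label{pos}
\int\phi\rho^{-4}\geq cV.
\end{equation}

Choose positive numbers $\eta=\eta_i\to0$ with $\nu(U_2)\leq\eta V$. Then choose $r=r_i\to0$ so slowly that the following hold.
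\begin{itemize}
\item[(a)] $\log r/\log V\to0$.
\item[(b)] The map $(x,\rho(z)^2h)$ is $o(1)$-splitting on $B_{2r}(z)$, uniformly in $z\in A$.
\item[(c)] $\int_{B_{r^2}(z)}J>\sqrt\eta\,V$ for all $z\in A$.
\end{itemize}
This is possible by a diagonal argument, because of subsection 4.1 and the bound $\Vol B_s(z)\geq cs^nV$ for $s\leq1$.

For $z\in A$, let $\iota(z)$ be the largest $s\leq1$ with $\Vol B_s(z)\geq\frac12\omega_ns^n$. Since $\Vol B_1(z)\leq CV$, we have
\begin{equation}\label{iota}
\iota(z)\leq CV^{1/n}\leq r^2,\qquad\Vol B_{\iota(z)}(z)=\tfrac12\omega_n\iota(z)^n.
\end{equation}
For each $i$, the number $\iota_0:=\inf_A\iota$ is positive, by compactness.

We call $z\in A$ \emph{bad} if, for some $s\in[\iota_0,r]$,
\begin{equation}\label{bad}
s^2\nu(B_s(z))\geq\sqrt\eta\int_{B_s(z)}J.
\end{equation}
In that case, let $s(z)$ be the supremum of such $s$. It satisfies (\ref{bad}), because both sides are continuous from the left, and $s(z)\leq r^2$ by (c). The other points of $A$ are called \emph{good}, and for them we put $s(z):=\iota_0$.

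For $z\in A$ and $s(z)<s\leq r$, Lemma \ref{nu} and $J\leq CJ_l$ give
\[
s^2|\Delta J_l|(B_s(z))\leq C(r^2+\sqrt\eta)\int_{B_s(z)}J_l.
\]
This inequality is unchanged when $h$ is multiplied by a constant. By (b) and Theorem \ref{transf}, there are therefore numbers $\epsilon_i\to0$ with the following property.
\begin{equation}\label{T}
\begin{gathered}
\text{For all $z\in A$ and $s\in[s(z),r/2]$, there is $T\in GL(k)$}\\
\text{such that $Tv$ is $\epsilon_i$-splitting on $B_s(z)$.}
\end{gathered}
\end{equation}

\begin{Lem}\label{cut}
There are smooth functions $\psi\colon M\to[0,1]$ that vanish at all bad points and satisfy
\[
\int_{U_2}J\big(1-\psi+|\nabla\psi|^2+|\nabla^2\psi|\big)=o(V).
\]
\end{Lem}
\begin{proof}
By the Vitali lemma there are bad points $z_j$, with $s_j:=s(z_j)$, such that the balls $B_j:=B_{s_j}(z_j)$ are disjoint and the balls $5B_j$ cover the bad set. There are finitely many, since $s_j\geq\iota_0$. By (\ref{bad}),
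\[
\sum_js_j^{-2}\int_{B_j}J\leq\eta^{-1/2}\nu(U_2)\leq\sqrt\eta\,V.
\]
Apply (\ref{T}) to $10B_j$. The Jacobian of $Tv$ is a constant multiple of $J$. It is at most $2$ on $10B_j$, and its average over $B_j$ is at least $1/2$. Hence
\begin{equation}\label{sup}
\sup_{10B_j}J\leq4\fint_{B_j}J.
\end{equation}

Let $\xi_j$ be a good cutoff, equal to $1$ on $5B_j$ and supported in $10B_j$. Fix a smooth $\beta\colon\R\to[0,1]$ with $\beta(0)=1$ and $\beta=0$ on $[1,\infty)$, and put $\psi:=\beta(\sum_j\xi_j)$.

By disjointness and volume doubling, a point lies in boundedly many balls $10B_j$ with $s_j$ in a given dyadic interval. Summing a geometric series, we get
\[
\Big(\sum_j|\nabla\xi_j|\Big)^2\leq C\sum_js_j^{-2}1_{10B_j}.
\]
It follows that
\[
1-\psi+|\nabla\psi|^2+|\nabla^2\psi|\leq C\sum_j\big(s_j^{-2}1_{10B_j}+|\nabla^2\xi_j|\big).
\]
By (\ref{sup}) and the $L^2$ bound for $\nabla^2\xi_j$, the integral of the $j$-th summand against $J$ is at most $Cs_j^{-2}\int_{B_j}J$. This proves the lemma.
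\end{proof}

\subsection{Good points}
We now use (\ref{contra}) to show that the level surfaces are thin at good points. For a regular value $y\in\supp\phi_0$, the set $F_y:=v^{-1}(y)\subset A$ is a closed surface.

\begin{Lem}\label{good}
Let $y_i\in\supp\phi_0$ be regular values, and let $D_i\subset F_{y_i}$ consist of good points. Then the sequence $D_i$ is thin.
\end{Lem}
\begin{proof}
Let $z_i$ be any good points, and let $\iota(z_i)\leq s_i\leq r_i^2$. Apply (\ref{T}) with radius $R_is_i$, where $R_i\to\infty$ so slowly that $R_ir_i\to0$ and $R_i^n\epsilon_i\to0$. After rescaling $M_i$ by $s_i^{-1}$, the maps
\[
u_i:=s_i^{-1}T_i\big(v-v(z_i)\big)
\]
are $o(1)$-splitting on every fixed ball about $z_i$. So every limit is a product $\R^k\times S$, with a product measure $\mathcal L^k\times m_S$, and $u_i$ subconverges to the projection.

In such a product, a ball of radius $t$ centered at $(0,o)$ has measure
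\[
\omega_k\int_S\big(t^2-d(o,\cdot)^2\big)_+^{k/2}\,dm_S,
\]
which is $t^k$ times a non-decreasing function of $t$. Hence, uniformly over the good points $z$ and over $\iota(z)\leq s\leq r^2$,
\[
\Vol B_{s/2}(z)\leq2^{-k+o(1)}\Vol B_s(z).
\]
Iterating this and using (\ref{iota}), we get
\[
\iota(z)^n\leq C\big(\iota(z)/r^2\big)^{k-o(1)}V.
\]
Since $n-k=2$, condition (a) gives $\iota(z)^2\leq V^{1-o(1)}$. By (\ref{contra}) and the lower Ricci bound, $|\Ric|\leq CV^{-\gamma}$ on $B_{10}(p_i)$. As $\gamma<1$, we conclude that
\[
\iota(z)^2\sup_{B_{10}(p_i)}|\Ric|\to0.
\]

Now take $z_i\in D_i$ and $s_i=\iota(z_i)$. The rescaled sequence is non-collapsed by (\ref{iota}), and its Ricci curvature tends to zero on fixed balls. By Theorem \ref{codim4}, the limit $\R^k\times S$ is a smooth Ricci-flat $n$-manifold and the convergence is $C^{1,\alpha}$. So $S$ is a complete flat surface. It is not $\R^2$, since the unit ball of the limit has volume $\frac12\omega_n$.

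By the Schauder estimates in harmonic coordinates, $u_i$ converges to the projection in $C^{2,\alpha}$. By the implicit function theorem, the surfaces $u_i^{-1}(0)=F_{y_i}$, with their rescaled induced metrics, converge to $S$ in the pointed $C^1$ topology.
\end{proof}

\subsection{Completion of the proof}
We estimate the integral
\[
I:=\int\phi\,\psi\,JK_F
\]
from both sides.

\begin{Lem}\label{upper}
We have $I\leq o(V)$.
\end{Lem}
\begin{proof}
Consider the compact connected smooth subsurfaces $D$ of the regular level surfaces $F_y$, $y\in\supp\phi_0$, that consist of good points. By Lemmas \ref{thin} and \ref{good}, there is $c>0$ such that, for all large $i$, every such $D$ with $\chi(D)\neq0$ satisfies $\int_{\partial D}|k_g|\geq c$. Since $\chi(D)\leq2$, the Gauss--Bonnet theorem gives, for every such $D$,
\[
\int_DK_F=2\pi\chi(D)-\int_{\partial D}k_g\leq C\int_{\partial D}|k_g|.
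\]

We apply this to the components of $\{\psi\geq t\}\cap F_y$, where $t>0$ is a regular value of $\psi|_{F_y}$. Write $\nabla_F$ for the connection of $F_y$. On the level curves we have $|k_g|\leq|\nabla_F^2\psi|/|\nabla_F\psi|$. Integrating in $t$ with the coarea formula on $F_y$, we get
\[
\int_{F_y}\psi K_F\leq C\int_{F_y}|\nabla_F^2\psi|\leq C\int_{F_y}\big(|\nabla^2\psi|+|\II||\nabla\psi|\big).
\]
Multiply by $\phi_0(y)$ and integrate in $y$. By Sard's theorem and the coarea formula for $v$,
\[
I\leq C\int_{U_2}J|\nabla^2\psi|+C\Big(\int_{U_2}J|\II|^2\Big)^{1/2}\Big(\int_{U_2}J|\nabla\psi|^2\Big)^{1/2}.
\]
The right-hand side is $o(V)$ by Lemmas \ref{nu} and \ref{cut}.
\end{proof}

\begin{Lem}\label{lower}
We have $I\geq\int\phi\rho^{-4}-o(V)$.
\end{Lem}
\begin{proof}
We treat the four terms of (\ref{gauss}). Since $\Scal\geq-n\kappa$ and $J\Ric_k\leq\nu$, the first two contribute at least $-o(V)$.

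For the third, Lemmas \ref{horiz} and \ref{model} give $\int_{U_3}(|Z|+|Q|)=o(V)$. We also have
\[
\int_{U_2}|\nabla\psi||Z|\leq C\Big(\int_{U_2}J|\nabla\psi|^2\Big)^{1/2}\Big(\int_{U_2}|\nabla^2v|^2\Big)^{1/2}=o(V).
\]
So (\ref{KH}) with $\zeta=\phi\psi$ gives $\int\phi\psi JK_H=o(V)$.

For the fourth, the part outside $N$ is $o(V)$ by Lemma \ref{nu}. The level surfaces of $\bar v$ are round spheres of radius $|y|$, and its Jacobian is $|y|^{-2}$. Hence $1_NJ\Pi-\rho^{-4}\to0$ in $L^1(U_3)$, by Lemma \ref{model}. Finally, $\psi\to1$ in measure on $U_2$, by Lemma \ref{cut} and $\Vol(U_2\setminus N)=o(V)$. Thus
\[
\int\phi\psi J\Pi=\int\phi\rho^{-4}+o(V).\qedhere
\]
\end{proof}

Lemmas \ref{upper} and \ref{lower} contradict (\ref{pos}). This proves Proposition \ref{key}.

\begin{Cor}\label{flat}
Let $(M_i,g_i,p_i)$ converge to $(\R^{n-3}\times Y,p,m)$ with $m(B_r(p))=r^n$, as in Proposition \ref{key}, but with no assumption on $V_i$. If $\sup|\Ric|\to0$, then $V_i\to\omega_n$ and the limit is $\R^n$.
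\end{Cor}
\begin{proof}
By Proposition \ref{key}, no subsequence of $V_i$ tends to zero. By Theorem \ref{codim4}, the limit is smooth and Ricci-flat. If a subsequence of $V_i$ tends to $V_\infty$, then $\Vol B_r(p)=V_\infty r^n$ for all $r$. Letting $r\to0$ gives $V_\infty=\omega_n$, and the equality case of Bishop's inequality shows that the limit is $\R^n$.
\end{proof}

\section{Proof of main theorems}
\subsection{Blow-up at a pole}
We first show that $n-2$ pinched eigenvalues produce the situation of Proposition \ref{key}.

\begin{Lem}\label{blow}
Let $M_i^n$ be closed, with $\Ric\geq-Kg_i$, $\diam(M_i)\leq D$ and $\lambda_{n-2}(\bar\Delta^E)\to0$. After passing to a subsequence, there are $p_i\in M_i$ and $t_i\to0$ with the following properties.
\begin{itemize}
\item[(i)] $(M_i,p_i)$ converges to a spherical suspension $X$ with pole $p$.
\item[(ii)] $(M_i,t_i^{-2}g_i,p_i)$ converges to the tangent cone of $X$ at $p$. This cone splits off $\R^{n-3}$, and its normalized limit measure gives mass $r^n$ to the ball of radius $r$ about the vertex.
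\item[(iii)] $t_i^{-n}\Vol B_{t_i}(p_i)/\Vol(M_i)\to\omega_n/\Vol(S^n)$.
\end{itemize}
\end{Lem}
\begin{proof}
Take an $L^2$-orthogonal basis $f_1,\dots,f_k$ of the space $\mathcal V_i$ of Theorem \ref{cosine}, with $\|f_a\|_2^2=1/(n+1)$. Put $p_i:=p_{f_k}$. After passing to a subsequence we have (i), and the normalized volumes converge to a probability measure $m_X$.

Theorem \ref{cosine} applies to every unit linear combination of the $f_a$. Using polarization for the second assertion, we get
\begin{equation}\label{gram}
\sup\sum_af_a^2\leq1+o(1),\qquad\big\|\langle\nabla f_a,\nabla f_b\rangle+f_af_b-\delta_{ab}\big\|_2\to0.
\end{equation}
As $f_k(p_i)\to1$, it follows that $f_a(p_i)\to0$ for $a<k$.

We also have $\|\Delta f_k+nf_k\|_2\to0$. Multiply by $f_k^j$, integrate by parts and pass to the limit with (\ref{gram}). The moments $c_j:=\int\cos^jd_p\,dm_X$ then satisfy
\[
c_0=1,\qquad c_1=0,\qquad(n+j)c_{j+1}=jc_{j-1}\quad(j\geq1).
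\]
The same recursion holds on $S^n$, so $\cos d_p$ has the same distribution as on $S^n$. Since $d_p\leq\pi$, we get
\[
\lim_{t\to0}t^{-n}m_X(B_t(p))=\omega_n/\Vol(S^n).
\]

Let $t_i\to0$ sufficiently slowly. Then (iii) holds, and so does (ii), except perhaps for the splitting. In the rescaled metrics, the functions $(f_a-f_a(p_i))/t_i$ with $a<k$ are uniformly Lipschitz. On every fixed ball, their Gram matrix tends to the identity and their Hessians tend to zero in normalized $L^2$. Replace them by the harmonic functions with the same boundary values on a larger ball, as in subsection 4.1. This gives $o(1)$-splitting maps to $\R^{n-3}$, and the splitting follows.
\end{proof}

\subsection{The three theorems}
\begin{proof}[Proof of Main Theorem \ref{M3}]
If the theorem fails, there is a sequence as in Lemma \ref{blow} with $\Vol(M_i)\to0$ and $\Scal<\Vol(M_i)^{-\gamma}$. The rescaled sequence satisfies the hypotheses of Proposition \ref{key}. By (iii), $V_i$ is comparable to $\Vol(M_i)$. The rescaled scalar curvature is at most $Ct_i^2V_i^{-\gamma}$, which contradicts the proposition.
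\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M1}]
The assumptions give $|\Ric|\leq C(n,K)$. Take any sequence of such manifolds with $\lambda_{n-2}(\bar\Delta^E)\to0$, and apply Lemma \ref{blow}. By Corollary \ref{flat}, the tangent cone of $X$ at its pole is $\R^n$. A spherical suspension is determined by this cone, so $X=S^n$.

By volume convergence \cite{CC2} and Theorem \ref{codim4}, the convergence to $S^n$ is $C^{1,\alpha}$. In particular, $M_i$ is diffeomorphic to $S^n$ for large $i$. Every sequence has such a subsequence, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M2}]
By Myers' theorem, $\diam(M)\leq\pi$. Put $\lambda:=\lambda_{n-2}(g)$. On the span of the first $n-2$ non-constant eigenfunctions, the Bochner formula gives
\[
\|\nabla^2f+fg\|_2^2\leq\|\Delta f\|_2^2-(n+1)\|\nabla f\|_2^2+n\|f\|_2^2\leq(\lambda-1)(\lambda-n)\|f\|_2^2.
\]
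So (i) follows from (\ref{minmax}) and Main Theorem \ref{M1}.

For (ii), take Einstein metrics with $\lambda_{n-2}\to n$. They converge to $S^n$ in $C^{1,\alpha}$, and hence smoothly, by elliptic regularity. For large $i$ the curvature operator is positive, so the curvature is constant by Tachibana's theorem \cite{Ta}. As $M_i$ is diffeomorphic to $S^n$, it is the unit sphere.
\end{proof}

\subsection{Applications}
For constant scalar curvature, the upper bound is automatic. So the number $n$ in \cite[Main Theorem 2]{Ai} can be lowered to $n-2$ with no additional hypothesis.

\begin{Cor}
For every $n\geq3$ and $\epsilon,K,D>0$ there is $\delta>0$ with the following property. Let $M^n$ be closed, with $\Scal=n(n-1)$, $\Ric\geq-Kg$ and $\diam(M)\leq D$. Suppose that
\[
\|\nabla^2f-\tfrac1n(\Delta f)g\|_2\leq\delta\|\Delta f\|_2
\]
on an $(n-2)$-dimensional space of functions of mean zero. Then $d_{GH}(M,S^n)\leq\epsilon$ and $M$ is diffeomorphic to $S^n$.
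\end{Cor}
\begin{proof}
By \cite[Theorem 4.16 and Lemma 2.7]{Ai}, these functions satisfy $\|\nabla^2f+fg\|_2\leq C\delta^{1/2}\|f\|_2$. Apply (\ref{minmax}) and Main Theorem \ref{M1}.
\end{proof}

In the $\epsilon$-regularity theorem of \cite{CN}, the lower volume bound can be replaced by a condition on a ratio of volumes.

\begin{Cor}
For every $n\geq3$ and $\epsilon>0$ there is $\delta(n,\epsilon)>0$ with the following property. Let $M^n$ be complete, with $|\Ric|\leq\delta$. Suppose that $B_2(p)$ is $\delta$-close, in the pointed Gromov--Hausdorff sense, to a ball of radius $2$ in a product $\R^{n-3}\times Y$, and that $\Vol B_2(p)\geq(2^n-\delta)\Vol B_1(p)$. Then $\Vol B_1(p)\geq(1-\epsilon)\omega_n$.
\end{Cor}
\begin{proof}
Take a convergent sequence with $\delta\to0$. By the equality case of the Bishop--Gromov inequality, the normalized limit measure gives mass $r^n$ to $B_r(p)$ for all $r\leq2$. Rescale by $t_i^{-1}$, where $t_i\to0$ slowly. The rescaled sequence subconverges as in Corollary \ref{flat}, and
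\[
t_i^{-n}\Vol B_{t_i}(p_i)/\Vol B_1(p_i)\to1.
\]
Hence $\Vol B_1(p_i)\to\omega_n$.
\end{proof}

\section{Examples and a conjecture}
In this section, we show that the number $n-2$ cannot be lowered and that the exponent $\gamma$ cannot exceed $1$. In both examples, a factor $S^0$ means two copies glued along $r=\pi/2$.

\begin{Example}\label{ex1}
This example is in the spirit of \cite{An2}. Let $n\geq4$ and $q\geq2$, and write the metric of $S^n$ as
\[
g_0=dr^2+\sin^2r\,g_{S^3}+\cos^2r\,g_{S^{n-4}},\qquad0\leq r\leq\pi/2.
\]
Divide by the cyclic group $\mathbb Z_q\subset SU(2)$ acting on $S^3$. The minimal resolution of $\mathbb C^2/\mathbb Z_q$ carries Ricci-flat metrics $h_a$, $a>0$, that differ from the flat metric by $O(a^4r^{-4})$, with the corresponding bounds on derivatives \cite{Kr}.

Take a small $s>0$, and then take $a$ much smaller. On $s\leq r\leq2s$, interpolate with a cutoff function between $h_a+g_{S^{n-4}}$ on the inside and $g_0$ on the outside. On this annulus, both metrics differ from the product of the flat metric and $g_{S^{n-4}}$ by tensors whose $j$-th derivatives are $O(s^{2-j})$ for $j\leq2$. So the resulting closed manifold has $|\Ric|+\diam\leq C(n)$.

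In the same way, let $w$ interpolate between $1$ and $\cos r$. For a linear function $\ell$ on $\R^{n-3}\supset S^{n-4}$, put $f=w\ell$. The tensor $\nabla^2f+fg$ is bounded uniformly in $s$ and vanishes for $r\geq2s$. By (\ref{minmax}), $\lambda_{n-3}(\bar\Delta^E)\to0$ as $s\to0$, while the manifolds converge to $S^n/\mathbb Z_q$.

For $q=2$, the manifold is the boundary of the product of $D^{n-3}$ with the unit disc bundle of $T^*S^2$, that is, $S^2\times S^{n-2}$. For large $q$, the volume is arbitrarily small. Thus Main Theorems \ref{M1} and \ref{M3} both fail with $n-3$ in place of $n-2$.
\end{Example}

\begin{Example}\label{ex2}
Let $n\geq3$. With $s$ and $w$ as above and $0<b<1/2$, consider
\[
dr^2+b^2\sin^2r\,g_{S^2}+w(r)^2g_{S^{n-3}},\qquad0<r\leq\pi/2.
\]
On $r\leq s$ this is a product. Replace the conical tip $r\leq s/2$ of the three-dimensional factor by the round cap tangent to it, whose radius is comparable to $bs$. Smooth the warping function, keeping it concave.

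The resulting metric on $S^n$ has $\Ric\geq-C(n)g$ and $\diam\leq C(n)$. Its volume is comparable to $b^2$, and $\Scal\leq C(n)(bs)^{-2}$. The functions $w\ell$, with $\ell$ linear on $\R^{n-2}$, give $\lambda_{n-2}(\bar\Delta^E)\leq C(n)s^3$. Fix $s$ as small as we like and let $b\to0$. Then $\max\Scal\leq C(n,s)/\Vol$. So Main Theorem \ref{M3} fails for $\gamma>1$, and Main Theorem \ref{M1} fails without the upper bound on $\Scal$.
\end{Example}

For the iterated suspension $dr^2+\sin^2r\,g_Z+\cos^2r\,g_{S^{n-3}}$ of a Riemannian $2$-sphere $Z$, the Gauss--Bonnet theorem shows that the total scalar curvature equals $(n-1)\big(2\Vol(S^n)+(n-2)\Vol\big)$. This suggests the following integral form of our results, which we have not proved. Our argument needs a pointwise curvature bound in Lemma \ref{good}.

\begin{Conj}\label{conj}
For every $n\geq3$ and $\epsilon>0$ there is $\delta>0$ such that every closed $M^n$ with $\Ric\geq(n-1)g$ and $\lambda_{n-2}(g)\leq n+\delta$ satisfies
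\[
\int_M\Scal\geq(n-1)\big(2\Vol(S^n)+(n-2)\Vol(M)\big)-\epsilon.
\]
\end{Conj}

\end{document}
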